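\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\pr}[1]{{\mathbf P}^{#1}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Symbolic powers of points in three-space]{How highly evolved are symbolic powers of points in three-space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

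\begin{abstract}
Harbourne and Huneke conjectured that every ideal $I$ of fat points in $\pr3$ satisfies $I^{(3r)}\subseteq M^{2r}I^r$. In characteristic $0$, with no assumption on the position of the points, we prove this containment with $3$ replaced by $3+\frac5{24}$. We prove its set-theoretic consequence with $3$ replaced by $3+\frac1{18}$, and with $3$ itself when $r\le3$. The conjecture remains open. An example shows that the statement about multiplier ideals behind these results is false in high dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=K[x_0,\ldots,x_N]$, where $K$ is a field of characteristic $0$, and let $M$ be the ideal of the variables. By an ideal of fat points we mean an ideal $I=\bigcap_iI(p_i)^{m_i}$, where the $p_i$ form a nonempty finite subset of $\pr N$ and each $m_i\ge1$. Its symbolic powers are $I^{(m)}=\bigcap_iI(p_i)^{mm_i}$. We write $\alpha(I)$ for the least degree of a nonzero form in $I$, and $I_{\le s}$ for the ideal generated by the forms in $I$ of degree at most $s$.

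The containment $I^{(Nr)}\subseteq I^r$ of \cite{ELS,HoHu} accounts for the bound $\alpha(I^{(m)})/m\ge\alpha(I)/N$ of Waldschmidt and Skoda. Chudnovsky \cite{Ch} predicted that for reduced points one may add $N-1$ to the numerator. Harbourne and Huneke proposed a containment which would account for this in the same way \cite[Conjecture 2.1]{HaHu}.

\begin{conj}[Harbourne--Huneke]\label{HH}
If $I$ is an ideal of fat points in $\pr N$, then $I^{(Nr)}\subseteq M^{r(N-1)}I^r$ for all $r\ge1$.
\end{conj}

Chudnovsky's inequality is now a theorem of H\`a and Sivakumar \cite{HS}, but the containment does not follow from it. Conjecture \ref{HH} is known for general reduced points, by \cite{HaHu} for $N=2$, by Dumnicki \cite{Du} for $N=3$, and by Malara \cite{Ma}, building on \cite{BN,HS}, for all $N$. For arbitrary reduced points and $N\ge2$, Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} proved $I^{(Nr)}\subseteq M^rI^r$. This is a containment version of a bound of Esnault and Viehweg \cite{EV}, and it settles the case of reduced points in the plane.

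The next case is that of arbitrary points in $\pr3$. Euler's identity gives $I^{(m+1)}\subseteq MI^{(m)}$, so for reduced points \cite{BHM} yields $I^{(m)}\subseteq M^{2r}I^r$ when $m\ge4r$. The conjecture asks for this when $m\ge3r$. We close most of the gap, but not all of it.

We will also consider a set-theoretic consequence of the conjecture. A form $F$ of degree $t$ in $M^{2r}I^r$ is a sum of multiples of products $G_1\cdots G_r$ with $G_i\in I$ and $\sum\deg G_i\le t-2r$. In each product some factor has degree at most $k-2$, where $k=\lfloor t/r\rfloor$. Hence $F$ must vanish wherever $I_{\le k-2}$ does. Chudnovsky's inequality says only that $I_{\le k-2}\neq0$ if $F\ne0$.

\begin{thm}\label{main}
Let $I$ be an ideal of fat points in $\pr3$ and let $r\ge1$.
\begin{enumerate}
\item[(a)] If $m\ge(3+\frac5{24})r$, then $I^{(m)}\subseteq M^{2r}I^r$.
\item[(b)] Let $F\in I^{(m)}$ be a form of degree $(k+\theta)r$, with $k$ an integer and $0\le\theta<1$. Suppose either that $m\ge(3+\frac1{18})r$, or that $m\ge3r$ and $\theta(3k-5)<2k$. Then
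$$F\in\big(\sqrt{I_{\le k-2}}\,\big)^r.$$
\end{enumerate}
\end{thm}

The condition $\theta(3k-5)<2k$ holds if $k\le5$ or if $\theta\le2/3$. In particular it always holds when $r\le3$. Theorem \ref{main} does not prove Conjecture \ref{HH} for $N=3$.

The passage from symbolic to ordinary powers through multiplier ideals is that of Ein, Lazarsfeld and Smith \cite{ELS}. As in \cite{BHM}, we split off the largest $r$th power dividing $F$ and use Nadel vanishing to bound degrees of generators. That gives generators of degree at most $k-1$. To gain one more degree we shrink the divisor until its degree is just below $k$. The resulting multiplier ideal may miss some of the points, and the work lies in putting them back. For this we use tie-breaking and Kawamata's subadjunction \cite{Ka,Am}, both familiar from work on Fujita's conjecture.

Section \ref{secred} reduces Theorem \ref{main} to a statement about $\Q$-divisors, which is proved in Section \ref{secpts}. Section \ref{secadd} contains a numerical consequence and two examples showing the limits of the argument.

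\section{A statement about fractional divisors}\label{secred}

The data in Theorem \ref{main} are defined over a finitely generated subfield of $K$, and the conclusions are unaffected by field extension. So we take $K={\mathbf C}$.

For an effective $\Q$-divisor $D$ on $\pr3$, let $\cJ(D)$ be its multiplier ideal sheaf and let $J(D)=\bigoplus_jH^0(\cJ(D)(j))\subseteq R$. We use the following facts from \cite[Chapter 9]{La}.
\begin{enumerate}
\item[(J1)] If $S$ is an effective integral divisor, then $\cJ(S+D)=\cJ(D)(-S)$.
\item[(J2)] If $\mult_xD\ge q+2$ for an integer $q\ge1$, then $\cJ(D)\subseteq\cI_x^q$.
\item[(J3)] (Nadel) $H^i(\cJ(D)(j))=0$ for $i>0$ and $j+4>\deg D$.
\item[(J4)] If $D=\frac1r\operatorname{div}(F)$, then $F\in J(D)^r$.
\end{enumerate}
The last is the subadditivity theorem \cite{DEL} on ${\mathbf C}^4$: the ideal $(F)$ lies in the $r$th power of the multiplier ideal of $F^{1/r}$, and the latter is a homogeneous ideal whose sheaf is $\cJ(D)$.

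\begin{prop}\label{key}
Let $I=\bigcap_iI(p_i)^{m_i}$ be an ideal of fat points in $\pr3$ and let $\mu\ge3$ be rational. Let $D$ be an effective $\Q$-divisor with $\lfloor D\rfloor=0$ and $\mult_{p_i}D\ge\mu m_i$ for all $i$. Put
$$d=\deg D,\qquad k=\lfloor d\rfloor,\qquad \lambda_0=3-\mu k/d.$$
\begin{enumerate}
\item[(a)] If $\lambda_0(k-2)<1$, then $J(D)\subseteq I_{\le k-2}$.
\item[(b)] If $\lambda_0(k-1)<2$, then $J(D)\subseteq\sqrt{I_{\le k-2}}$.
\end{enumerate}
\end{prop}

Note that $k\ge3$, since $d\ge\mult_{p_i}D$. Granting the proposition, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We first check the numerical hypotheses of Proposition \ref{key}, using $d<k+1$. If $\mu\ge77/24$, then $\lambda_0<\frac{72-5k}{24(k+1)}$. The hypothesis of (a) follows, because for every integer $k$
$$24(k+1)-(72-5k)(k-2)=(k-6)(5k-28)\ge0.$$
If $\mu\ge55/18$, then $\lambda_0<\frac{54-k}{18(k+1)}$. The hypothesis of (b) follows, because
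$$36(k+1)-(54-k)(k-1)=(k-9)(k-10)\ge0.$$
Finally, if $d=k+\theta$, then $\lambda_0\le3\theta/(k+\theta)$. So the hypothesis of (b) also holds when $\theta<2k/(3k-5)$. This last condition persists if $k$ is replaced by any $k'$ with $3\le k'\le k$.

Now let $0\ne F\in I^{(m)}$ have degree $(k+\theta)r$, and put $\mu=m/r$. Write $F=G^rF'$, where no irreducible factor of $F'$ has multiplicity $r$ or more. Let $D'=\frac1r\operatorname{div}(F')$. Then $\lfloor D'\rfloor=0$ and $\deg D'=k'+\theta$, where $k'=k-\deg G$. By (J1) and (J4), $F\in(G\cdot J(D'))^r$. It is enough to show that $G\cdot J(D')$ lies in $I_{\le k-2}$ in case (a), and in its radical in case (b). Indeed, a form of degree at least $kr$ in $(I_{\le k-2})^r$ lies in $M^{2r}I^r$.

Let $a_i=\mult_{p_i}G$. If $G\notin I$, then $I:G=\bigcap_{a_i<m_i}I(p_i)^{m_i-a_i}$ is an ideal of fat points, and $\mult_{p_i}D'\ge\mu m_i-a_i\ge\mu(m_i-a_i)$. By the first paragraph, Proposition \ref{key} applies to $I:G$ and $D'$. We conclude using $G\cdot(I:G)_{\le k'-2}\subseteq I_{\le k-2}$.

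If $G\in I$, we claim that $G\in I_{\le k-2}$. This is clear if $k'\ge2$. Otherwise we use $\mult_{p_i}D'<k'+1$, which gives $a_i\ge3m_i-k'$. The partial derivatives of $G$ of order $2-k'$ then have degree $k-2$, and they vanish at $p_i$ to order at least $3m_i-2\ge m_i$. By Euler's identity, $G$ lies in the ideal they generate.
\end{proof}

\section{Points in projective three-space}\label{secpts}

Throughout this section $I$, $\mu$ and $D$ are as in Proposition \ref{key}. We write $X$ for the set of $p_i$ with $m_i=1$, and $H$ for the class of a plane.

We begin by breaking ties. Let $\pi\colon Y\to\pr3$ be a log resolution of $D$ obtained by a sequence of blow-ups, starting with the blow-up of $X$. Let $E_1,E_2,\ldots$ be the exceptional divisors together with the proper transforms of the components of $D$. Then $\pi^*H-\sum\delta_jE_j$ is ample for all rational $(\delta_j)$ in some nonempty bounded open set of positive vectors. Let $A$ be a general effective $\Q$-divisor in this class, with small coefficients. The divisor $A+\sum\delta_jE_j$ is the pullback of an effective $\Q$-divisor $\Delta$ of degree $1$.

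For small rational $\epsilon>0$, replacing $D$ by $D+\epsilon\Delta$ changes neither $k$ nor $\cJ(D)$, preserves the hypotheses of Proposition \ref{key}, and leaves $\pi$ a log resolution. Fixing $\epsilon$ and choosing $(\delta_j)$ off finitely many hyperplanes, we may therefore assume that for each $c\in(0,1]$, at most one component of $c\pi^*D$ has an integer coefficient.

Let $c_1<\cdots<c_s$ be the values of $c$ in $[k/d,1]$ for which there is such a component (possibly $s=0$). Choose a rational $c_0$ with $2/3\le c_0<k/d$, so close to $k/d$ that there is no such value in $[c_0,k/d)$. The sheaves $\cJ_i=\cJ(c_iD)$ form a chain
$$\cJ_0\supseteq\cJ_1\supseteq\cdots\supseteq\cJ_s=\cJ(D),$$
and their zero schemes have dimension at most $1$. By (J3), for all $i$ and all $q>0$,
\begin{equation}\label{nadel}
H^q(\cJ_i(k-3))=0\quad\text{and}\quad H^q(\cJ_0(k-4))=0.
\end{equation}
By (J2), $\cJ_s\subseteq\cI_X$. If $m_j\ge2$, then $\mult_{p_j}(c_0D)\ge2m_j\ge m_j+2$, so already $\cJ_0\subseteq\cI_{p_j}^{m_j}$.

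For $1\le i\le s$, let $X_i$ be the set of points of $X$ at which $\cJ_{i-1}$ is the unit ideal and $\cJ_i$ is not. Put
$$\cG_i=\cJ_{i-1}/\cJ_i,\qquad \cG_i'=\ker(\cG_i\to\cO_{X_i}).$$

\begin{lem}\label{degree}
Suppose that $X_i\ne\emptyset$ and that the support $V_i$ of $\cG_i$ is not finite. Then $V_i$ is an irreducible curve, smooth along $X_i$, and $\cJ_i=\cJ_{i-1}\cap\cI_{V_i}$. If $\nu\colon C\to V_i$ is the normalization, then $\cG_i=\cJ_{i-1}\cO_{V_i}=\nu_*\cO_C(-Z)$ for an effective divisor $Z$ disjoint from $X_i$. Put
$$c=c_i,\quad \lambda=3-c\mu,\quad h=\deg V_i,\quad n=|X_i|,\quad \gamma=2-2g(C)-\deg Z.$$
Then $0<\lambda<1$ and
\begin{equation}\label{ineq}
\gamma+(cd-4)h\ge(1-\lambda)n.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the component of $c\pi^*D$ with integer coefficient. It is exceptional, since $\lfloor D\rfloor=0$. Write $c\pi^*D-K_{Y/\pr3}=bE+B$, where $E$ does not appear in $B$. Then
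$$\cJ_i=\pi_*\cO_Y(-bE-\lfloor B\rfloor),\qquad \cJ_{i-1}=\pi_*\cO_Y(-(b-1)E-\lfloor B\rfloor).$$
Take $x\in X_i$. The definition of $X_i$ forces $x\in\pi(E)$ and $b=1$, and it forces every component of $B$ meeting $\pi^{-1}(x)$ to have coefficient less than $1$. It follows that $V_i=\pi(E)$ and $\cJ_i=\cJ_{i-1}\cap\cI_{V_i}$.

Let $f\colon E\to C$ be the induced map and let $\cL=f_*\cO_E(-\lfloor B\rfloor)$. By local vanishing \cite[Theorem 9.4.1]{La}, $R^1\pi_*\cO_Y(-E-\lfloor B\rfloor)=0$. Hence $\nu_*\cL=\cJ_{i-1}\cO_{V_i}$ inside the function field of $E$. In particular $\cL$ is a nonzero ideal $\cO_C(-Z)$ of $\cO_C$. Near $x$ we have $\nu_*\cL=\cO_{V_i}$, and this is a module over $\pi_*\cO_E$. So $\pi_*\cO_E=\cO_{V_i}$ near $x$. Thus $V_i$ is smooth at $x$, the divisor $Z$ misses $x$, and $f$ has connected fibers.

By adjunction, $K_E+B|_E\sim_\Q(cd-4)f^*\nu^*H$. The divisor $B|_E$ has simple normal crossings. Its horizontal components meet $f^{-1}(x)$, so their coefficients are less than $1$. Also $\cL$ has rank one. Under these conditions the canonical bundle formula over a curve has a semi-ample moduli part \cite[Theorem 0.1]{Am} (see also \cite{Ka}). Taking degrees gives
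\begin{equation}\label{cbf}
(cd-4)h\ge2g(C)-2+\sum_{y\in C}\beta_y,
\end{equation}
where $1-\beta_y$ is the largest real $\tau$ for which $(E,B|_E+\tau f^*y)$ is log canonical over $y$. If $Q$ is a component of $f^{-1}(y)$, with multiplicity $e_Q$ in $f^*y$ and coefficient $b_Q$ in $B|_E$, this definition implies
\begin{equation}\label{lct}
b_Q+(1-\beta_y)e_Q\le1.
\end{equation}

We claim that $\beta_y\ge\ord_yZ$ for all $y$. By \eqref{lct}, $b_Q<1+\lfloor\beta_y\rfloor e_Q$, so $\lfloor b_Q\rfloor\le\lfloor\beta_y\rfloor e_Q$ for each $Q$ over $y$. The horizontal coefficients of $\lfloor B\rfloor|_E$ are at most $0$. Hence the $\lfloor\beta_y\rfloor$th power of a local parameter at $y$ lies in $\cL_y$, which proves the claim.

Next we show that $\beta_x\ge1-\lambda$ for $x\in X_i$. The divisor $E_x$ coming from the blow-up of $x$ has coefficient $c\mult_xD-2\ge1-\lambda$ in $B$. This coefficient is less than $1$, so $\lambda>0$. Also $\lambda\le\lambda_0<3/(k+1)<1$.

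Let $\Pi$ be a general plane through $x$. Then $\pi^*\Pi$ is a general member of a base point free system plus div\-is\-ors contracted to $x$, so $\pi$ is a log resolution of $cD+\lambda\Pi$. Consider the components of $E+B+\lambda\pi^*\Pi$ which meet $\pi^{-1}(x)$ and have coefficient at least $1$. They are $E$ and certain divisors contracted to $x$, and $E_x$ is among the latter. By the connectedness theorem \cite[Theorem 5.48]{KM}, their union is connected in a neighborhood of $\pi^{-1}(x)$. So $E$ meets one of the contracted ones, say $E'$.

Let $Q$ be a component of $E\cap E'$. Since $\Pi$ is transverse to $V_i$ at $x$, we have $f^*x=\pi^*\Pi|_E$ near $f^{-1}(x)$. Thus $b_Q+\lambda e_Q$ is the coefficient of $E'$ in $B+\lambda\pi^*\Pi$, and so it is at least $1$. Comparing with \eqref{lct} gives $\beta_x\ge1-\lambda$.

Therefore $\sum_y\beta_y\ge\deg Z+(1-\lambda)n$, and \eqref{cbf} gives \eqref{ineq}.
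\end{proof}

Call the index $i$ \emph{special} if Lemma \ref{degree} applies, $V_i$ is a line, and $Z=0$. In that case $V_i$ is disjoint from the zero set of $\cJ_{i-1}$. If Lemma \ref{degree} applies and $i$ is not special, then $\gamma\le h$: indeed $\gamma\le2$ always, and $\gamma\le1$ if $Z\ne0$.

\begin{lem}\label{vanish}
Suppose that $i$ is not special.
\begin{enumerate}
\item[(a)] If $\lambda_0(k-2)<1$, then $H^1(\cG_i'(k-3))=0$.
\item[(b)] If $\lambda_0(k-1)<2$, then either $H^1(\cG_i'(k-3))=0$, or
$$H^1(\cG_i(k-4))=H^1(\cG_i'(k-2))=0.$$
\end{enumerate}
\end{lem}

\begin{proof}
If $X_i=\emptyset$, then $H^1(\cG_i'(k-3))=H^1(\cG_i(k-3))=0$ by \eqref{nadel}. If $\cG_i$ has finite support there is nothing to prove. So we are in the setting of Lemma \ref{degree}. Put
$$u_0=\gamma+(k-4)h,\qquad u_j=\gamma+(k-4+j)h-n\quad(j=1,2).$$
These numbers are the amounts by which the degrees of the line bundles on $C$ corresponding to $\cG_i(k-4)$, $\cG_i'(k-3)$ and $\cG_i'(k-2)$ exceed $2g(C)-2$. When one of them is positive, the corresponding $H^1$ vanishes.

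For $j=1,2$, using \eqref{ineq} and then $\gamma\le h$, we get
\begin{align*}
(1-\lambda)u_j&\ge(k+j-cd)h-\lambda\big(\gamma+(k-4+j)h\big)\\
&\ge h\big[(k+j-cd)-(3-c\mu)(k-3+j)\big].
\end{align*}
The expression in brackets is an affine function of $c\in[k/d,1]$. It is positive at $c=1$, because $d<k+1$ and $\mu\ge3$. At $c=k/d$ it equals $j-\lambda_0(k-3+j)$. Hence $u_1>0$ in case (a), and $u_2>0$ in case (b).

To finish (b) we need one of $u_0$ and $u_1$ to be positive. Since $\lambda\le3(1-c)\le d(1-c)$, we have $cd<k+1-\lambda$. Thus by \eqref{ineq}
\begin{align*}
\lambda u_0+(1-\lambda)u_1&=\gamma+(k-3-\lambda)h-(1-\lambda)n\\
&>\gamma+(cd-4)h-(1-\lambda)n\ge0.\qedhere
\end{align*}
\end{proof}

We can now put back the points that $\cJ_0$ misses.

\begin{proof}[Proof of Proposition \ref{key}]
Let $\Lambda$ be the union of the lines $V_l$ with $l$ special, and set
$$\cB_i=\cJ_i\cap\cI_\Lambda,\qquad \cA_i=\cB_i\cap\cI_X.$$
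For special $l$, the ideal $\cJ_i$ lies in $\cI_{V_l}$ if $i\ge l$, and it is the unit ideal along $V_l$ if $i<l$. So the lines of $\Lambda$ are disjoint. Each point of $X$ either lies in the zero set of $\cJ_0$ or belongs to exactly one $X_l$, and it lies on $\Lambda$ precisely when it belongs to some $X_l$ with $l$ special. Therefore
$$\cJ_i/\cB_i=\bigoplus_{l>i,\ l\text{ special}}\cO_{V_l},\qquad
\cB_i/\cA_i=\bigoplus_{l>i,\ l\text{ not special}}\cO_{X_l}.$$
It follows that $\cA_s=\cB_s=\cJ(D)$. If $i$ is special, then $\cB_{i-1}=\cB_i$ and $\cA_{i-1}=\cA_i$. If it is not, then
$$\cB_{i-1}/\cB_i=\cG_i,\qquad \cA_{i-1}/\cA_i=\cG_i'.$$
Note also that $H^0(\cA_0(j))\subseteq I$ for all $j$.

Since $k\ge3$, we have $H^1(\cO_\Lambda(k-4))=0$. Hence \eqref{nadel} gives
\begin{equation}\label{h2}
H^2(\cB_0(k-4))=H^2(\cA_0(k-4))=0.
\end{equation}
Because the zero schemes have dimension at most $1$ and $H^3(\cO_{\pr3}(k-5))=0$, we also have
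\begin{equation}\label{h3}
H^3(\cB_0(k-5))=H^3(\cA_0(k-5))=0.
\end{equation}

(a) We have $H^1(\cA_s(k-3))=0$ by \eqref{nadel}. By Lemma \ref{vanish}(a) and descending induction on $i$, $H^1(\cA_0(k-3))=0$. With \eqref{h2} and \eqref{h3}, this says that $\cA_0$ is $(k-2)$-regular. So $\bigoplus_jH^0(\cA_0(j))$ is generated in degrees at most $k-2$. This ideal contains $J(D)$ and is contained in $I$, whence $J(D)\subseteq I_{\le k-2}$.

(b) Let $p$ be a point outside the zero set of $\cJ(D)$. By the Nullstellensatz, it suffices to find a section of $\cA_0(k-2)$ which does not vanish at $p$. So it suffices to show that $H^1(\cI_p\cA_0(k-2))=0$.

Let $U$ be the three-dimensional space of linear forms vanishing at $p$. Near $p$, all of the $\cA_i$ and $\cB_i$ are the unit ideal. Away from $p$, the Koszul complex on $U$ is locally split exact. Thus we have exact sequences
$$0\to\textstyle\bigwedge^3U\otimes\cB_i(k-5)\to\bigwedge^2U\otimes\cB_i(k-4)\to U\otimes\cB_i(k-3)\to\cI_p\cB_i(k-2)\to0.$$
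Let $\cK_i\subseteq U\otimes\cB_i(k-3)$ be the preimage of $\cI_p\cA_i(k-2)$. The kernel of $\cK_0\to\cI_p\cA_0(k-2)$ has vanishing $H^2$, by \eqref{h2} and \eqref{h3}. So it is enough to prove that $H^1(\cK_0)=0$.

We have $\cK_s=U\otimes\cJ_s(k-3)$, and its $H^1$ vanishes by \eqref{nadel}. It remains to show that $\mathcal Q=\cK_{i-1}/\cK_i$ has $H^1(\mathcal Q)=0$ for each $i$. If $i$ is special, then $\mathcal Q=0$. Otherwise $\mathcal Q$ is supported away from $p$, in dimension at most $1$. The local splitting identifies it with the preimage of $\cG_i'(k-2)$ under the map $U\otimes\cG_i(k-3)\to\cG_i(k-2)$. This gives two descriptions of $\mathcal Q$. First, it contains $U\otimes\cG_i'(k-3)$, with a quotient of finite length. Second, it fits into an exact sequence
$$\textstyle\bigwedge^2U\otimes\cG_i(k-4)\to\mathcal Q\to\cG_i'(k-2)\to0.$$
Now $H^1$ is right exact on sheaves supported in dimension at most $1$. So either alternative in Lemma \ref{vanish}(b) gives $H^1(\mathcal Q)=0$.
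\end{proof}

\section{Additional consequences and questions}\label{secadd}

\subsection{Separating a point from a finite set}
Let $X\subset\pr3$ be a nonempty finite set and let $p\notin X$. Let $\sigma$ be the least degree of a form which vanishes on $X$ but not at $p$. Conjecture \ref{HH} predicts that a form which vanishes to order $m$ on $X$, and not at $p$, has degree at least $m(\sigma+2)/3$. For general $p$ this is Chudnovsky's inequality. For arbitrary $p$, \cite{BHM} gives $m(\sigma+1)/3$. Theorem \ref{main} gives the predicted bound when $\sigma\le4$, and more than $m(\sigma+\frac53)/3$ in every case.

\begin{cor}
If a form $F$ vanishes to order at least $m\ge1$ at each point of $X$, and $F(p)\ne0$, then
$$\frac{\deg F}{m}\ge\min\Big\{\frac{\sigma+2}3,\ \frac{\sigma(\sigma+1)}{3\sigma-2}\Big\}.$$
\end{cor}

\begin{proof}
Suppose not, and let $I$ be the ideal of $X$. Then $F^3\in I^{(3m)}$. If $\deg F^3<m(\sigma+1)$, multiply it by a power of a linear form not vanishing at $p$ to raise its degree to $m(\sigma+1)$. In either case we obtain a form $F_1\in I^{(3m)}$ with $F_1(p)\neq0$, of degree $(k+\theta)m$, where $k=\sigma+1$ and $0\le\theta<1$. Moreover
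$$k+\theta<\frac{3\sigma(\sigma+1)}{3\sigma-2}=k+\frac{2k}{3k-5}.$$
By Theorem \ref{main}(b) with $r=m$, the form $F_1$ vanishes wherever $I_{\le\sigma-1}$ does. But $I_{\le\sigma-1}$ vanishes at $p$, a contradiction.
\end{proof}

\subsection{Other ideals and higher dimensions}
Theorem \ref{main}(a) does not extend to all zero-dimensional subschemes of $\pr3$.

\begin{example}
Let $I$ be the saturated ideal of the scheme given in affine coordinates by $Q=(y-x^a,\ z-x^{a-1},\ x^{a+1})$, where $a\ge3$. Let $I^{(m)}$ denote the saturation of $I^m$. The ideal $I$ contains no linear form, so $\alpha(M^{2r}I^r)\ge4r$. For $1\le i\le a+1$ we have $x^{ai}\in Q^{i-1}$. Expanding a power of $y=(y-x^a)+x^a$ then shows that $y^{m+1}\in I^{(m)}$ for $m\le a$. Thus if $a\ge4r-2$, then $I^{(4r-2)}\not\subseteq M^{2r}I^r$.
\end{example}

Proposition \ref{key} suggests an approach to Conjecture \ref{HH} in all dimensions. Suppose that $D$ is an effective $\Q$-divisor of degree $d$ on $\pr N$, with multiplicity at least $N$ at each point of a finite set $X$, and that $I$ is the ideal of $X$. One could hope that $J(D)\subseteq I_{\le\lfloor d\rfloor-N+1}$. By subadditivity this would imply the conjecture for $I$. It is false, even up to radical.

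\begin{example}
Take coordinates $z_1,\ldots,z_{10}$ and $w_T$ on $\pr{129}$, where $T$ runs over the $120$ three-element subsets of $\{1,\ldots,10\}$. Put $\ell_i=\sum_{T\ni i}w_T$ and
$$D=\frac{1199}{1200}\sum_T\operatorname{div}(w_T)+\frac35\sum_i\operatorname{div}\big(z_i(z_i-\ell_i)\big).$$
Then $d=131.9$, so $\lfloor d\rfloor-N+1=3$. Let $L$ be the linear space on which all the $w_T$ vanish. Let $X$ consist of four points on each coordinate line of $L$ together with, for each $T$, the eight points where $w_T=1$, $z_i\in\{0,1\}$ for $i\in T$, and all other coordinates are $0$. The multiplicity of $D$ is at least $d-2.4$ at points of the first kind, and at least $d-2.8$ at points of the second kind. Both numbers exceed $129$.

A cubic through $X$ contains the coordinate lines of $L$, so it has no terms $z_i^3$ or $z_i^2z_j$. The alternating sum of its values at the eight points belonging to $T$ is, up to sign, its coefficient of $\prod_{i\in T}z_i$. So that coefficient is $0$ too, and $I_{\le3}$ vanishes on $L$. But at a general point of $L$ the divisor $D$ has normal crossings and coefficients less than $1$, so $\cJ(D)$ is trivial there. Hence $J(D)\not\subseteq\sqrt{I_{\le3}}$.
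\end{example}

This example does not contradict Conjecture \ref{HH}. The quadrics $w_Tw_{T'}$ with $T\neq T'$ lie in $I$, and the form defining $1200D$ is divisible by a product of $1200$ of them. It does show that a proof of the conjecture in all dimensions cannot rest only on the multiplier ideal of $D$ being generated, inside $I$, in the expected degree. In $\pr3$ we do not know whether the same obstacle occurs.

\begin{ques}
Does Proposition \ref{key}(a) hold without the hypothesis on $\lambda_0$?
\end{ques}

By the argument of Section \ref{secred}, an affirmative answer would prove Conjecture \ref{HH} for $N=3$ in characteristic $0$.

\end{document}
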